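\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{A Layered Checksum Coding Scheme for the Symmetric Three User Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the lower bound of Sridharan, Jafarian, Vishwanath, Jafar and Shamai on the degrees of freedom of the symmetric three user Gaussian interference channel. Good lattices are replaced by one random real checksum. A codebook consists of the grid points in a ball whose checksum lies in a short arc of the circle. The checksum of a sum of two codewords then lies in an arc twice as long, which is enough to align the interference. The full bound follows from a volume comparison, a second moment estimate and a union bound, with one argument for both strong and weak interference.
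\end{abstract}

\section{Introduction}
A fully connected $K$ user Gaussian interference channel (IC) has at most $K/2$ degrees of freedom \cite{HN}, and interference alignment attains this value for generic time varying gains \cite{CJ}. Fixed gains are harder to handle. Following the examples in \cite{CJS}, Sridharan, Jafarian, Vishwanath, Jafar and Shamai \cite[Theorem 1]{SJVJS} proved an explicit lower bound for the symmetric three user IC with any fixed cross gain $a$. Their proof uses layers of lattice codes, whose existence is taken from Loeliger \cite{Loeliger}. He and Yener \cite{HY} improved the bound over a range of gains by using the nested lattice codes of \cite{EZ}. The existence proof for such codes was later simplified in \cite{OE}.

It is now known that this channel has exactly $3/2$ degrees of freedom when $a$ is irrational \cite{MGK}, and strictly fewer when $a$ is a nonzero rational \cite{EO}. General formulas are given in \cite{WSV,SB}, in the form of optimizations over input distributions.

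In this paper, we prove the theorem of \cite{SJVJS} in full without constructing a good lattice. We keep the powers and the decoding order of \cite{SJVJS} and change the codes. Two observations shorten the proof. First, alignment does not require closure under addition. We confine a real additive checksum to a short arc, and adding two codewords only doubles the arc, which costs a factor of two in a union bound. Second, we draw the transmitted words first and define the codebooks around them. All signals are then independent of the checksum, so the union bound applies directly at every decoding stage.

These devices have precedents. Recovering a sum from linear checks is due to K\"orner and Marton \cite{KM}, and decoding sums over Gaussian channels is developed in \cite{NG}. Our codebooks are shifted Bohr sets, a standard substitute for subgroups in additive combinatorics \cite{Bourgain}; the same idea appears in algorithms as almost linear hashing \cite{BDP}. Drawing a signal first and conditioning on its bin is the approach of \cite{YAG} and, for lattice cosets, of \cite{CDL}. Counting grid points by volume and describing noise only by its power are standard, and are used for example in \cite{OE}.

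Section II defines the channel, and Section III proves two short lemmas. The theorem is stated and proved in Section IV. Section V compares the proof with earlier ones, and Section VI concludes.

\section{System Model}
Each of three transmitters has an independent, uniformly distributed message for its own receiver. Over a block of $n$ channel uses, receiver $j$ observes
\begin{equation}
Y_j = X_j + a\sum_{l\neq j} X_l + Z_j, \qquad j\in\{1,2,3\},
\end{equation}
where $a\in\mathbb{R}$ and $X_j\in\mathbb{R}^n$. The noise $Z_j$ is independent of the inputs and has i.i.d.\ $\mathcal{N}(0,1)$ entries. All norms and distances in $\mathbb{R}^n$ are normalized as
\[
\langle x,y\rangle=\frac1n\sum_{t=1}^n x(t)y(t),\qquad \|x\|^2=\langle x,x\rangle ,
\]
so the power constraints read $\|X_j\|^2\le P_j$.

A rate triple is achievable if there are codes with at least $2^{nR_j}$ messages for user $j$ whose average probability of error tends to zero as $n\to\infty$. With $C_{sum}$ the supremum of $R_1+R_2+R_3$ over achievable triples, the total degrees of freedom is
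\begin{equation}
\mathcal{D}_{sum}=\limsup_{P_1+P_2+P_3\to\infty}\frac{C_{sum}}{\frac12\log(P_1+P_2+P_3)} .
\end{equation}
Logarithms are to base two. For $a=0$ there is no interference and $\mathcal{D}_{sum}=3$, so we assume $a\neq0$.

\section{Checksum Coding Preliminaries}
Fix $r>\delta>0$. We work on the cubic grid $\delta\mathbb{Z}^n$ and define
\begin{align*}
A&=\{x\in\delta\mathbb{Z}^n:\|x\|\le r\},\\
B(y)&=\{x\in\delta\mathbb{Z}^n:\|x-y\|\le 1+\delta\},\qquad y\in\mathbb{R}^n .
\end{align*}
Codewords will be taken from $A$, and a decoder that observes $y$ will search the list $B(y)$. Let $L=\max_y|B(y)|$. The first lemma compares the sizes of these sets and shows that powers add.

\begin{lem}\label{lem:ball}
a) We have
\[
\frac{|A|}{L}\ge\left(\frac{r-\delta}{1+2\delta}\right)^n .
\]
b) Fix real numbers $c_1,\ldots,c_m$. Let $W=Z+\sum_i c_iU_i$, where $Z$ has i.i.d.\ $\mathcal{N}(0,1)$ entries, each $U_i$ is uniform on $A$, and all are independent. If $\sigma^2=1+r^2\sum_ic_i^2$, then
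\[
\Pr\{\|W/\sigma\|>1+\delta\}\to0\quad\text{as } n\to\infty .
\]
\end{lem}
\begin{IEEEproof}
a) The cubes of side $\delta$ centered at the grid points tile $\mathbb{R}^n$, and each lies within distance $\delta$ of its center. Those centered in $A$ cover a ball of radius $r-\delta$. Those centered in $B(y)$ fit in a ball of radius $1+2\delta$. Comparing volumes gives the claim.

b) The set $A$ is invariant under sign changes and permutations of coordinates. The entries of $U_i$ are therefore uncorrelated, with mean zero and variance at most $r^2$. For any $V$ independent of $U_i$, this gives
\[
\mathbb{E}\langle U_i,V\rangle^2\le \frac{r^2}{n}\,\mathbb{E}\|V\|^2 .
\]
Hence every cross term in the expansion of $\|W\|^2$ tends to zero in probability. In the remaining terms, $\|U_i\|^2\le r^2$, and $\|Z\|^2\to1$ in probability.
\end{IEEEproof}

Next, let $\theta$ be uniform on $[0,1)^n$. The \emph{checksum} of a grid point $x$ is
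\begin{equation}
\phi(x)=\sum_{t=1}^n\theta(t)\,\frac{x(t)}{\delta}\ \bmod 1 .
\end{equation}
It takes values in the circle $\mathbb{R}/\mathbb{Z}$ and satisfies $\phi(x+x')=\phi(x)+\phi(x')$. Partition the circle into $M=nL$ arcs of length $1/M$. The points of $A$ whose checksum lies in a given arc form a \emph{bin}. The second lemma says that the checksum singles out a point in a list, and that most points lie in large bins.

\begin{lem}\label{lem:check}
a) Fix $y\in\mathbb{R}^n$ and $T\in\delta\mathbb{Z}^n$. The probability that some $x\in B(y)\setminus\{T\}$ has $\phi(x)$ within $2/M$ of $\phi(T)$ is at most $4/n$.

b) For every $\theta$, at most a fraction $1/n$ of the points of $A$ lie in bins of size less than $|A|/(nM)$.
\end{lem}
\begin{IEEEproof}
a) If $x\ne T$, some $\theta(t)$ has a nonzero integer coefficient in $\phi(x-T)$, so $\phi(x)-\phi(T)$ is uniform on the circle. The union bound gives $L\cdot4/M=4/n$.

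b) There are at most $M$ such bins, so together they hold at most $|A|/n$ points.
\end{IEEEproof}

\section{Symmetric IC: Degrees of Freedom}
We now prove the main theorem of \cite{SJVJS}.

\begin{thm}\label{thm:main}
For the symmetric three user Gaussian IC with cross gain $a\ne0$,
\begin{equation}\label{eq:main}
\mathcal{D}_{sum}\ge
\begin{cases}
\max\left(1,\ 3\,\dfrac{\log(a^2-1)}{\log(2a^4-a^2)}\right), & a^2\ge2,\\[3mm]
1, & \frac13\le a^2\le2,\\[1mm]
\max\left(1,\ 3\,\dfrac{\log\frac{1-a^2}{2a^2}}{\log\frac{1+a^2}{2a^4}}\right), & a^2\le\frac13 .
\end{cases}
\end{equation}
\end{thm}
\begin{IEEEproof}
If two users are silent, the third achieves every rate below $\frac12\log(1+P)$ with power $P$ \cite{Shannon}. Thus $\mathcal{D}_{sum}\ge1$ for all $a$, which also settles the range $\frac13\le a^2\le2$. Outside this range, define $r>1$ and $c$ by
\[
(r^2,c)=\begin{cases}
(a^2-1,\ 1), & a^2>2,\\
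\left(\frac{1-a^2}{2a^2},\ \frac1a\right), & a^2<\frac13,
\end{cases}
\]
and put $q=\sqrt{(1+r^2)(1+2r^2)}$. Then $q^2$ equals $2a^4-a^2$ in the first case and $(1+a^2)/(2a^4)$ in the second. In both cases it remains to show that
\begin{equation}\label{eq:goal}
\mathcal{D}_{sum}\ge 3\,\frac{\log r}{\log q}.
\end{equation}
Fix a number of layers $N$ and $0<\delta<(r-1)/3$.

\emph{Encoding Strategy:} For $j\in\{1,2,3\}$ and $0\le i<N$, draw $X_{ji}$ uniformly from $A$, independently of each other, of $\theta$ and of the noise. Transmitter $j$ sends
\[
X_j=c\sum_{i=0}^{N-1}q^iX_{ji}.
\]
By the triangle inequality, $\|X_j\|\le\kappa q^N$ with $\kappa=|c|r/(q-1)$.

Let $J_{ji}$ be the arc containing $\phi(X_{ji})$, and let the codebook $\mathcal{C}_{ji}$ be the corresponding bin. The code is described by $\Omega=(\theta,(J_{ji}))$, which all terminals know. Given $\Omega$, the words $X_{ji}$ are independent and uniform on their codebooks. The experiment is therefore the same as first drawing a code $\Omega$ and then sending independent uniform messages, where user $j$ has the message set $\prod_i\mathcal{C}_{ji}$.

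\emph{Decoding Strategy:} Fix a receiver $j$ and let $S_{ji}=\sum_{l\ne j}X_{li}$. Set
\[
(T_{2i},T_{2i+1},b)=\begin{cases}
(X_{ji},\,S_{ji},\,a), & a^2>2,\\
(S_{ji},\,X_{ji},\,1/a), & a^2<\frac13,
\end{cases}
\]
and let $g_{2i}=q^i$ and $g_{2i+1}=bq^i$. In both cases the received signal is $Y_j=W_{2N}$, where
\[
W_k=Z_j+\sum_{m=0}^{k-1}g_mT_m .
\]
Each $T_k$ is a grid point whose checksum lies in a known arc $I_k$ of length at most $2/M$. This arc is $J_{ji}$ if $T_k=X_{ji}$, and it is the sum of the two arcs $J_{li}$, $l\neq j$, if $T_k=S_{ji}$.

The receiver runs through the stages $k=2N-1,\ldots,0$. At stage $k$, if there has been no earlier error, it knows $W_{k+1}$ and forms
\begin{equation}\label{eq:stage}
y_k=W_{k+1}/g_k=T_k+W_k/g_k .
\end{equation}
It decodes $T_k$ as the unique point of $B(y_k)$ with checksum in $I_k$, and subtracts $g_kT_k$ from $W_{k+1}$ to obtain $W_k$. If there is no such unique point, it declares an error. The vectors $T_k$ include all the words $X_{ji}$ of its own message.

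\emph{Probability of Error:} With $y_k$ defined by (\ref{eq:stage}) from the true signals, a first error can occur at stage $k$ only if
\begin{itemize}
\item[(i)] $\|W_k/g_k\|>1+\delta$, or
\item[(ii)] some $x\in B(y_k)\setminus\{T_k\}$ has $\phi(x)$ within $2/M$ of $\phi(T_k)$.
\end{itemize}
We bound both probabilities over the whole experiment, without conditioning on $\Omega$.

For (i), let $\tau_k=r^2$ if $T_k$ is a single word and $\tau_k=2r^2$ if it is a sum of two. Our parameters satisfy $b^2=1+\tau_{2i}$ and $q^2=b^2(1+\tau_{2i+1})$ in both cases. Hence $g_{k+1}^2=g_k^2(1+\tau_k)$, and since $g_0=1$,
\[
g_k^2=1+\sum_{m=0}^{k-1}g_m^2\tau_m .
\]
Lemma \ref{lem:ball}b therefore applies to $W_k$ with $\sigma=g_k$, and the probability of (i) tends to zero.

For (ii), the pair $(y_k,T_k)$ is a function of the words and the noise, so it is independent of $\theta$. By Lemma \ref{lem:check}a, the probability of (ii) is at most $4/n$.

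The three receivers have $6N$ stages in all. Hence the overall probability of error $\epsilon_n$ tends to zero as $n\to\infty$.

\emph{Choice of Code:} By Lemma \ref{lem:check}b, with probability at least $1-3N/n$ all $3N$ codebooks satisfy
\begin{equation}\label{eq:size}
|\mathcal{C}_{ji}|\ge\frac{|A|}{n^2L}\ge\frac1{n^2}\left(\frac{r-\delta}{1+2\delta}\right)^n ,
\end{equation}
where the second inequality is Lemma \ref{lem:ball}a. This event depends only on $\Omega$. So for each $n>3N$, some fixed code $\Omega$ satisfies (\ref{eq:size}) and has probability of error at most $\epsilon_n/(1-3N/n)$, which tends to zero.

Thus, with powers $P_j=\kappa^2q^{2N}$, we have $C_{sum}\ge3N\log\frac{r-\delta}{1+2\delta}$. It follows that
\[
\mathcal{D}_{sum}\ge\lim_{N\to\infty}\frac{3N\log\frac{r-\delta}{1+2\delta}}{\frac12\log(3\kappa^2q^{2N})}
=\frac{3\log\frac{r-\delta}{1+2\delta}}{\log q}.
\]
Letting $\delta\to0$ proves (\ref{eq:goal}).
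\end{IEEEproof}

\begin{rem}
An extension to $K$ users is mentioned in \cite{SJVJS}. For the symmetric channel, the proof above only needs $S_{ji}$ to be a sum of $K-1$ words. Then $2r^2$, $2/M$ and $4/n$ become $(K-1)r^2$, $(K-1)/M$ and $2(K-1)/n$. The result is
\[
\mathcal{D}_{sum}\ge\frac{K\log r^2}{\log\big((1+r^2)(1+(K-1)r^2)\big)},
\]
with $r^2=a^2-1$ for $a^2>2$, and $r^2=\frac{1-a^2}{(K-1)a^2}$ for $0<a^2<1/K$.
\end{rem}

\section{Comparing Checksum Coding and Earlier Schemes}
The proof in \cite{SJVJS} quotes two results from \cite{Loeliger}: an error bound averaged over a balanced family of Construction A lattices, and the existence of a good shifted lattice code in a ball. These rest on a Minkowski--Hlawka type averaging theorem over large prime fields. A lattice meeting two error bounds, and then a shift, are selected for each layer. Lemmas \ref{lem:ball} and \ref{lem:check} replace all of this, and one checksum serves every layer and every user. The only coding theorem we quote is the single user capacity formula, which is used only for the entry $1$ in (\ref{eq:main}).

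The order of the random choices also removes a dependence. In a layered lattice scheme, the effective noise at one stage can contain a codeword from the very lattice being decoded, so an average over lattices needs care. Here every word is uniform on $A$ whatever the value of $\theta$.

The nested lattice scheme of \cite{HY} gives better constants for some gains, and we do not claim those improvements. It needs a fine lattice that is good for coding, a coarse lattice that is good for both shaping and coding, dithers, and a condition ensuring that modulo reductions preserve the lower layers. The simplified construction in \cite{OE} still has to establish both kinds of goodness. None of these steps occurs in Section IV.

Scalar digit expansions, as used in \cite{CJS,MGK}, also avoid good lattices, but their direct form loses too much to give (\ref{eq:main}). For an integer $a\ge2$ and digits in $\{0,\ldots,a-1\}$, the received digit $x_1+a(x_2+x_3)$ takes $2a^2-a$ values. Avoiding carries then yields $3\log a/\log(2a^2-a)$ degrees of freedom. At $a=10$ this is about $1.32$, whereas (\ref{eq:main}) is about $1.39$. The difference arises because the ranges of scalar digits add, while for independent points of a high dimensional ball it is the powers that add.

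\section{Conclusions}
We gave a short proof of the degrees of freedom bound of \cite{SJVJS} for every cross gain. The codebooks are bins of a single real checksum, and interference aligns because the sum of two short arcs is a short arc. The strong and weak interference bounds are the same expression, $3\log r/\log q$ with $q^2=(1+r^2)(1+2r^2)$, and one decoding argument proves both.

\end{document}
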